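# A short proof of sharpness for face percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirsch and Valesin showed that face percolation in the Poisson Vietoris–Rips complex has a sharp phase transition. We give a short, self-contained proof. Its core is an inequality that bounds the connection probability at scale $n+m$ by the one at scale $m$ times the derivative of the one at scale $n$. Exponential decay and the mean-field lower bound then follow together from the mean value theorem. We also give a short proof of their strict inequality between the thresholds for face percolation and $*$-percolation.

## 1 Introduction

A percolation model has a sharp phase transition if connection probabilities decay exponentially throughout the subcritical regime and the percolation probability grows at least linearly beyond the threshold. For Bernoulli percolation, this goes back to Menshikov (1986), Aizenman and Barsky (1987) and Chayes and Chayes (1987). Short proofs were found by Duminil-Copin and Tassion (2016) and Vanneuville (2022, 2023). They use the fact that a path leaving an explored cluster continues through fresh randomness.

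In *face percolation*, paths consist of $d$-simplices spanned by Poisson points, and consecutive simplices have a face in common. Different clusters can share vertices, so the fact just mentioned fails. Hirsch and Valesin (2022, Theorem 1) proved sharpness by the method of Duminil-Copin, Raoufi and Tassion (2019, 2020), which rests on the OSSS inequality of O'Donnell, Saks, Schramm and Servedio (2005). Inequalities of this type also underlie the results for related models by Last, Peccati and Yogeshwaran (2023), Pabst (2025), Kanazawa, Bobrowski and Skraba (2026) and Henry and Mörters (2026).

The proof of Hirsch and Valesin has two stages. First, explorations started from all intermediate spheres are averaged, which gives $\theta_r'\ge c\,r\theta_r/\int_0^r\theta_s\,\mathrm ds$ for the probability $\theta_r$ of reaching distance $r$. Second, this inequality is analysed by means of an auxiliary threshold, a bootstrap through stretched exponential decay below it, and logarithmic averages above it.

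Our proof of their result, Theorem 1 below, needs neither the averaging nor the second stage. We explore a connection at scale $n+m$, but measure the effect of resampling on the connection at scale $n$. For a box version $u_n$ of $\theta_n$, this gives
$$u_{n+m}\le \frac{\lambda e^{\lambda}u_n'}{1-u_n}\,u_m .$$
If the fraction is below $1$ for a single $n$, we have exponential decay. Otherwise all the derivatives are bounded below, which gives the linear lower bound.

The ingredients have clear precedents. The resampling step, which we prove in full, is the hybrid argument of O'Donnell et al. (2005). It amounts to their two-function inequality, which Hutchcroft (2020) applied to cluster volumes. The final alternative is that of Duminil-Copin and Tassion (2016), with the derivative itself in the role of their quantity $\varphi_p(S)$. The scales $n$ and $n+m$ are also compared in the coupling proof of Vanneuville (2022). Our contribution is the displayed inequality and its use as a finite-size criterion, which we have not seen elsewhere.

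As a complement, Theorem 2 reproves the strict inequality of Hirsch and Valesin (2022, Theorem 3). Their argument builds on Franceschetti, Penrose and Rosoman (2011) and involves a radial exploration and three geometric constructions. We also follow the enhancement scheme of Aizenman and Grimmett (1991), but choose an enhancement for which a counting argument suffices. We do not revisit their results on cycle percolation.

Section 2 introduces the model and states the two theorems. They are proved in Sections 3 and 4. The proof of sharpness makes no use of Section 4.

## 2 Model and main results

Fix $D\ge2$ and $d\in\{1,\dots,D\}$. Let $X$ be a homogeneous Poisson process of intensity $\lambda>0$ in $\mathbb R^D$. We write $o$ for the origin and $B_r(x)$ for the closed Euclidean ball.

A *configuration* is a locally finite subset of $\mathbb R^D$. Its *simplices* are the convex hulls of $d+1$ of its points, the *vertices*, with pairwise distances at most $1$. Two simplices are *adjacent* if they have exactly $d$ common vertices. A *path* is a sequence of simplices in which consecutive ones are adjacent, and a *cluster* is a connected component for this adjacency. Put
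$$\lambda_c=\lambda_d^{\rm face}:=\inf\{\lambda>0:\ \mathbb P_\lambda(X\text{ has an infinite cluster})>0\}.$$

Comparison with Bernoulli site percolation gives $0<\lambda_c<\infty$. Indeed, an infinite cluster yields an infinite chain of touching unit lattice cubes that all meet $X$, and for small $\lambda$ there is no such chain. For large $\lambda$, the lattice cubes of side $1/(2\sqrt D)$ containing at least $d+1$ points percolate. Any $d+1$ points in two touching cubes of this size span a simplex, so there is an infinite cluster.

Let $\theta_{d,r}(\lambda)$ be the probability that $X\cup\{o\}$ has a path whose first simplex contains $o$ and whose last simplex is not contained in $B_r(o)$. Let $\theta_{d,\infty}:=\lim_{r\to\infty}\theta_{d,r}$.

**Theorem 1** (Sharpness; Hirsch and Valesin). *Let $D\ge 2$ and $1\le d\le D$.*

*(a) If $\lambda<\lambda_c$, then $\displaystyle\limsup_{r\to\infty}\frac1r\log\theta_{d,r}(\lambda)<0$.*

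*(b) $\displaystyle\liminf_{\lambda\searrow\lambda_c}\frac{\theta_{d,\infty}(\lambda)}{\lambda-\lambda_c}>0$.*

For the second result, say that *$*$-percolation with range $r_0$* occurs if $X$ has an infinite sequence of distinct simplices, each within distance $r_0$ of the next. Let $\lambda^*_{d,r_0}$ be the infimum of the intensities at which this has positive probability.

**Theorem 2** (Strict inequality; Hirsch and Valesin). *If $D\ge2$, $1\le d\le D$ and $r_0>2$, then $\lambda^*_{d,r_0}<\lambda_c$.*

We use the Mecke formula (Last and Penrose, 2017, Theorem 4.1): for measurable $g\ge0$,
$$\mathbb E\sum_{x\in X}g(x,X)=\lambda\int\mathbb E\,g(x,X\cup\{x\})\,\mathrm dx .$$

## 3 Sharpness from two scales: proof of Theorem 1

Let $\|\cdot\|$ be the maximum norm. For $z\in\mathbb Z^D$ and $n\ge1$, set
$$Q_z:=z+[-\tfrac12,\tfrac12)^D,\qquad I_n:=\{z\in\mathbb Z^D:\|z\|\le n\},\qquad W_n:=\bigcup_{z\in I_n}Q_z .$$
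A simplex *visits* the site $z$ if it has a vertex in $Q_z$. The geometry enters through the following fact.

> **(G)** Two sites visited by the same simplex are at $\|\cdot\|$-distance at most $1$, and two adjacent simplices visit a common site.

For $n\ge2$, let $A_n(z)$ be the set of configurations having a path whose first simplex visits a site $y$ with $\|y-z\|\le1$ and whose last simplex visits a site $y'$ with $\|y'-z\|\ge n$. Write
$$A_n:=A_n(o),\qquad u_n(\lambda):=\mathbb P_\lambda(X\in A_n),\qquad u_\infty:=\lim_{n\to\infty} u_n .$$
The sets $A_n(z)$ decrease in $n$ and are stable under adding points. In particular, $u_n$ is nondecreasing in $\lambda$. Also $u_n<1$, because $W_1$ may be empty. Stopping a path at its first visit to a site of norm at least $n$ and using (G), we see that $A_n$ depends only on the points in $W_n$.

By local finiteness, $u_\infty$ is the probability that an infinite cluster has a vertex in $W_1$. By stationarity, it vanishes for $\lambda<\lambda_c$ and is positive for $\lambda>\lambda_c$. Moreover,
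$$\theta_{d,r}\le u_n\quad\text{for }r\ge n\sqrt D,\qquad\text{and}\qquad u_\infty\le 3^D\lambda\,\theta_{d,\infty}.\tag{1}$$
For the first bound, take a path as in the definition of $\theta_{d,r}$ and keep the part after the last simplex containing $o$. This is a path in $X$ with a vertex in $B_1(o)\subset W_1$ and a vertex outside $B_r(o)$, so $X\in A_n$. For the second, apply the Mecke formula to the number of points of $X\cap W_1$ that are vertices of an infinite cluster.

**Lemma 3** (Two-scale inequality). *For all $n,m\ge2$, the function $u_n$ is differentiable on $(0,\infty)$, and*
$$(1-u_n)\,u_{n+m}\le\lambda e^{\lambda}\,u_n'\,u_m .$$

We first deduce the theorem.

*Proof of Theorem 1.* We claim that, for $0<a<b$,
$$-\log\bigl(1-u_\infty(b)\bigr)<\frac{b-a}{be^b}\quad\Longrightarrow\quad u_n(a)\text{ decays exponentially in }n.\tag{2}$$
Choose $n\ge 2$ such that the hypothesis holds with $u_n$ in place of $u_\infty$. The mean value theorem, applied to the nonnegative function $-\log(1-u_n)$, gives $\lambda\in(a,b)$ with
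$$\rho:=be^b\,\frac{u_n'(\lambda)}{1-u_n(\lambda)}<1 .$$
By Lemma 3, $u_{n+m}(\lambda)\le\rho\,u_m(\lambda)$ for all $m\ge2$. Hence $u_{kn}(a)\le u_{kn}(\lambda)\le\rho^{k-1}$ for all $k\ge1$, which proves (2).

For (a), let $a<b<\lambda_c$. Then $u_\infty(b)=0$, so (2) and (1) show that $\theta_{d,r}(a)$ decays exponentially.

For (b), let $\lambda_c<a<b$. Since $u_\infty(a)>0$, the hypothesis of (2) must fail. Letting $a\searrow\lambda_c$ and using (1), we obtain
$$\theta_{d,\infty}(b)\ge\frac1{3^Db}\Bigl(1-\exp\Bigl(-\frac{b-\lambda_c}{be^b}\Bigr)\Bigr),$$
and (b) follows. ∎

To prove Lemma 3, fix $n,m\ge2$ and define
$$\mathsf{Piv}(z):=\{\eta:\ \eta\in A_n,\ \eta\setminus Q_z\notin A_n\},\qquad z\in I_n.$$
We reveal $X$ in a growing sequence of regions $S_0\subset S_1\subset\dots\subset S_K$, where $K:=\#I_n$.

1. Start with $S_0:=\mathbb R^D\setminus W_n$.
2. If some cube $Q_z\not\subset S_t$ satisfies $X\cap S_t\in A_m(z)$, take the first such $z$ in a fixed order and put $S_{t+1}:=S_t\cup Q_z$. Otherwise put $S_{t+1}:=S_t$.

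After $K$ steps, no further cube qualifies. A cube $Q_z$ is added at most once, and only if $X\in A_m(z)$. Hence
$$\sum_{t<K}\mathbb P(S_{t+1}\setminus S_t=Q_z)\le u_m.\tag{3}$$

**Lemma 4** (Resampling bound). *We have $\displaystyle(1-u_n)\,u_{n+m}\le u_m\sum_{z\in I_n}\mathbb P(X\in\mathsf{Piv}(z))$.*

*Proof.* We first check that
$$X\in A_{n+m}\iff X\cap S_K\in A_{n+m}.\tag{4}$$
Only the forward implication needs proof. Let $\sigma_1,\dots,\sigma_k$ be a path witnessing $X\in A_{n+m}$, so that $\sigma_k$ visits some $y'$ with $\|y'\|\ge n+m$. By (G), all vertices of $\sigma_k$ lie in $S_0$. Suppose that some $\sigma_i$ has a vertex in a cube $Q_z\not\subset S_K$, and take $i$ maximal. Then $i<k$, and by (G) the simplex $\sigma_{i+1}$ visits a site within distance $1$ of $z$. Since $z\in I_n$, we have $\|y'-z\|\ge m$. Thus $\sigma_{i+1},\dots,\sigma_k$ witnesses $X\cap S_K\in A_m(z)$, and $Q_z$ still qualifies. This contradiction proves (4).

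Now let $X'$ be an independent copy of $X$, and resample the revealed region:
$$Y_t:=(X'\cap S_t)\cup(X\setminus S_t).$$
For each of the finitely many possible values $S$ of $S_t$, the event $\{S_t=S\}$ is determined by $X\cap S$. Therefore $Y_t$ has the law of $X$ and is independent of $H_t:=(S_t,X\cap S_t)$. By (4), it follows that
$$\mathbb P(X\in A_{n+m},\ Y_K\notin A_n)=u_{n+m}(1-u_n).$$

On this event $Y_0\in A_n$, since $Y_0$ agrees with $X$ in $W_n$. So there is a step $t$ with $Y_t\in A_n$ and $Y_{t+1}\notin A_n$. If $Q_z$ is the cube added in that step, then $Y_t\setminus Q_z\subset Y_{t+1}$, and thus $Y_t\in\mathsf{Piv}(z)$. As $S_{t+1}$ is a function of $H_t$, a union bound and independence give
$$u_{n+m}(1-u_n)\le\sum_{z\in I_n}\sum_{t<K}\mathbb P(S_{t+1}\setminus S_t=Q_z)\;\mathbb P(X\in\mathsf{Piv}(z)).$$
We conclude by (3). ∎

The next lemma is a variant of the influence bound of Hirsch and Valesin.

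**Lemma 5** (Derivative bound). *The function $u_n$ is differentiable, and $\displaystyle\sum_{z\in I_n}\mathbb P(X\in\mathsf{Piv}(z))\le\lambda e^\lambda u_n'$.*

*Proof.* Let $f:=\mathbf 1\{X\in A_n\}$, $N_z:=\#(X\cap Q_z)$ and $N:=\sum_{z\in I_n}N_z$. The numbers $\mathbb E[f\mid N=k]\in[0,1]$ do not depend on $\lambda$. Differentiating the Poisson weights in $u_n=\sum_k\mathbb P(N=k)\,\mathbb E[f\mid N=k]$ gives
$$\lambda u_n'=\operatorname{Cov}(f,N)=\sum_{z\in I_n}\operatorname{Cov}(f,N_z).$$
Fix $z$. The function $h(k):=\mathbb E[f\mid N_z=k]$ is nondecreasing, and $\mathbb P(X\in\mathsf{Piv}(z))=\mathbb E\,h(N_z)-h(0)$. With an independent copy $N_z'$ of $N_z$,
$$\begin{aligned}\operatorname{Cov}(f,N_z)&=\mathbb E\bigl[(h(N_z)-h(N_z'))(N_z-N_z')\mathbf 1\{N_z>N_z'\}\bigr]\\&\ge\mathbb E\bigl[(h(N_z)-h(0))\mathbf 1\{N_z'=0\}\bigr]=e^{-\lambda}\,\mathbb P(X\in\mathsf{Piv}(z)).\end{aligned}$$
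Summing over $z$ finishes the proof. ∎

Lemmas 4 and 5 together give Lemma 3, so the proof of Theorem 1 is complete.

## 4 Strict inequality by counting: proof of Theorem 2

Fix $r_0>2$. Partition $\mathbb R^D$ into a grid of cubes of diameter $r_0-2$, called *tiles*. For a tile $T$, the set $T^+:=\bigcup_{x\in T}B_1(x)$ has diameter at most $r_0$. Let $\omega$ be a random set containing each tile with probability $s$, independently of the other tiles and of $X$.

We form a graph whose nodes are the simplices of $X$ and the tiles in $\omega$. Adjacent simplices are joined by an edge, and a tile $T$ is joined to every simplex with a vertex in $T^+$. No two tiles are joined. The *body* of a simplex is its vertex set, and the body of a tile $T$ is $T^+$.

For $n\ge2$, a *crossing* is a path in this graph from a node whose body meets $W_1$ to a node whose body is not contained in $W_n$. Let $C_n$ be the set of pairs $(X,\omega)$ admitting a crossing, and put
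$$\Phi_n(\lambda,s):=\mathbb P((X,\omega)\in C_n).$$
The set $C_n$ is stable under adding points and tiles. Bodies have bounded diameter and the bodies of joined nodes intersect, so $C_n$ depends only on a bounded region. In particular, $\Phi_n$ is smooth.

**Proposition 6** (Comparison of derivatives). *There is $\kappa\in(0,\infty)$ such that $\partial_\lambda\Phi_n\le\kappa\,\partial_s\Phi_n$ for all $n\ge2$, $\lambda\ge\lambda_c/2$ and $s\in[0,\frac12]$.*

*Proof of Theorem 2.* Let $\varepsilon:=\min\{\lambda_c/2,\,1/(4\kappa)\}$. By Proposition 6, $\Phi_n$ is nondecreasing along the segment from $(\lambda_c+\varepsilon,0)$ to $(\lambda_c-\varepsilon,\frac12)$. Hence, for all $n$,
$$\Phi_n(\lambda_c-\varepsilon,\tfrac12)\ge\Phi_n(\lambda_c+\varepsilon,0)\ge u_\infty(\lambda_c+\varepsilon)>0 .$$
The sets $C_n$ decrease, and each bounded set meets the bodies of only finitely many nodes. So at $(\lambda_c-\varepsilon,\frac12)$ the graph has an infinite self-avoiding path with positive probability. Delete the tiles from such a path. Any two consecutive simplices that remain are adjacent or meet a common set $T^+$, so they are within distance $r_0$. Thus $\lambda^*_{d,r_0}\le\lambda_c-\varepsilon$. ∎

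To prove the proposition, fix $n$ and let
$$P_T:=\{(X,\omega\cup\{T\})\in C_n,\ (X,\omega\setminus\{T\})\notin C_n\}.$$
Call a point $x\in X\cap T$ *irreplaceable* if $(X,\omega)\in C_n$ but $(X\setminus\{x\},\omega\cup\{T\})\notin C_n$. Let $R_T$ be the number of such points. Let $\mathcal N(T)$ be the set of tiles within distance $2$ of $T$. Its cardinality $M$ does not depend on $T$.

**Lemma 7** (Irreplaceable points). *If $s\le\frac12$, then $\displaystyle\mathbb E R_T\le2(d+1)M2^M\sum_{T'\in\mathcal N(T)}\mathbb P(P_{T'})$.*

*Proof.* Let $x\in X\cap T$ be irreplaceable, and let $v_1,\dots,v_k$ be any self-avoiding crossing. Some simplex of this crossing has $x$ as a vertex. Let $v_i$ and $v_j$ be the first and the last such simplex. Their bodies lie in $B_1(x)\subset T^+$.

We claim that $v_{i-1}$ or $v_{j+1}$ exists and is a tile. Suppose not. If $i>1$, then $v_{i-1}$ is a simplex sharing a vertex with $v_i$, so it has a vertex in $T^+$. If $i=1$, then $T^+$ meets $W_1$. The same reasoning applies at $v_j$. Replacing $v_i,\dots,v_j$ by the single node $T$ therefore gives a crossing for $(X\setminus\{x\},\omega\cup\{T\})$, a contradiction.

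The tile provided by the claim is within distance $2$ of $x$, so it belongs to $\mathcal N(T)$. Thus, if $R_T\ge1$, every crossing uses a tile of $\mathcal N(T)$. Moreover, along one fixed self-avoiding crossing at most $2M$ simplices are next to such a tile, and every irreplaceable point in $T$ is a vertex of one of them. Hence
$$R_T\le2(d+1)M\,\mathbf 1_F,\qquad F:=\{(X,\omega)\in C_n,\ (X,\omega\setminus\mathcal N(T))\notin C_n\}.$$

We finish with a standard step, also used by Martineau and Severo (2019). Remove the tiles $T_1,\dots,T_M$ of $\mathcal N(T)$ from $\omega$ one at a time. On $F$, one of these removals destroys the last crossing. Therefore
$$\mathbb P(F)\le\sum_{\ell=1}^M\mathbb P(P_{T_\ell}\mid T_1,\dots,T_{\ell-1}\notin\omega)\le2^M\sum_{\ell=1}^M\mathbb P(P_{T_\ell}).\qquad∎$$

*Proof of Proposition 6.* Since $C_n$ is increasing and depends on a bounded region, Russo's formula for Bernoulli variables (Grimmett, 1999, Section 2.4) and for Poisson processes (Last and Penrose, 2017, Chapter 19) gives
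$$\partial_s\Phi_n=\sum_T\mathbb P(P_T),\qquad\partial_\lambda\Phi_n=\sum_T\int_T\mathbb P\bigl((X\cup\{x\},\omega)\in C_n,\ (X,\omega)\notin C_n\bigr)\,\mathrm dx .$$
On the event in the integral, either $P_T$ occurs or $(X,\omega\cup\{T\})\notin C_n$. By the Mecke formula, the integral over $T$ is thus at most $v\,\mathbb P(P_T)+\lambda^{-1}\mathbb ER_T$, where $v$ is the volume of a tile. Now apply Lemma 7 and sum over $T$. Each tile lies in exactly $M$ of the sets $\mathcal N(T)$, so the proposition holds with
$$\kappa:=v+4(d+1)M^22^M/\lambda_c.\qquad∎$$
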